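\documentclass[fp]{jpsj3}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sech}{\operatorname{sech}}

\title{A Variational Autoregressive Network with Vanishing Free-Energy Error for the Sherrington--Kirkpatrick Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}

\abst{Variational autoregressive networks (VANs) bound the free energy of a spin system. Feeding them samples from a quantum annealer was reported to reduce their error for the Sherrington--Kirkpatrick model with 30 spins. We study this model rigorously for a large number $N$ of spins. We construct a network that needs no training, draws the spins in $L$ rounds, and returns each sample with its exact probability in $O(LN^2)$ operations. It attains the Thouless--Anderson--Palmer free energy per spin, up to $O(1/L)$, from any prior field whose histogram satisfies a stability condition, however that field depends on the couplings. With a classically computable prior, its relative error is at most $2/L$ at every temperature, including the spin-glass phase. The order $1/L$ is optimal for $L$ rounds. In contrast, VANs without hidden layers have a relative error bounded away from zero at every temperature, for any weights and any subexponential pool of annealer or Monte Carlo samples.}

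\begin{document}
\maketitle

\section{Introduction}

The equilibrium properties of a spin system follow from its free energy, which is defined by a sum of exponentially many terms. Variational methods replace this sum by an optimization over trial distributions. The naive mean-field (NMF) approximation, which uses independent spins, is the simplest example. A variational autoregressive network (VAN) generates the spins successively from conditional probabilities supplied by a neural network \cite{WWZ}. The probability of each sample is known, so a VAN gives an upper bound on the free energy of the instance at hand.

Prior knowledge has been built into such networks in several ways. They have been trained on the output of quantum annealing (QA) \cite{Scriva}, supplied with approximate conditional probabilities \cite{Bialas}, and designed from the replica solution of the Sherrington--Kirkpatrick (SK) model \cite{SK,Biazzo}. Tamura and Ohzeki used QA or Markov-chain Monte Carlo (MCMC) samples as additional inputs \cite{TO}. On an SK instance with $N=30$, their QA VAN and MCMC VAN were more accurate at low temperature than the plain VAN and the NMF and Bethe approximations. This evidence is numerical, and it leaves open whether the error can be made to vanish for large $N$.

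On the rigorous side, the Parisi formula gives the limiting free energy \cite{Talagrand}, but it supplies no trial distribution. Efficient algorithms for sampling and for the partition function exist at inverse temperature $\beta<1$ \cite{EMS,LSS,HLMM}. For $\beta>1$, Montanari's incremental message passing finds near-ground states and approximate solutions of the Thouless--Anderson--Palmer (TAP) equations \cite{Montanari,TAP}, under a hypothesis recently proved by Lopatto \cite{Lopatto}. Its output is a single vector. A variational bound must also capture the thermal fluctuations around that vector, whose free energy has been determined by nonconstructive arguments \cite{CP,CPS}.

Drawing spins from message-passing marginals is known as guided decimation \cite{MRS}. Ghio et al.\ used it as a model of autoregressive sampling and argued that a first-order transition along the path can obstruct it \cite{Ghio}. Li analyzed sequential TAP proposals rigorously in a planted model \cite{Li}. Errors of order $N/L$ for $L$ rounds are known in masked diffusion, for the opposite direction of the Kullback--Leibler (KL) divergence and with an oracle for the exact conditionals \cite{masked}.

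Here we combine decimation with Montanari's orthogonal increments to obtain an explicit $L$-round VAN with a prior. We compute its free energy for priors that depend arbitrarily on the couplings (Theorem~\ref{t1}), and show that its relative error is at most $2/L$ at every temperature (Theorem~\ref{t2}). We then prove that the networks tested in Ref.~\cite{TO} cannot reach vanishing error with subexponentially many samples (Theorem~\ref{t3}), and that no $L$-round network improves on the order $1/L$ (Theorem~\ref{t4}). To our knowledge, these are the first rigorous accuracy guarantees and limitations for VANs in the spin-glass phase of the SK model.

\section{Method}

\subsection{Variational autoregressive networks}

Let $J$ be symmetric with zero diagonal and independent $\mathcal N(0,1/N)$ entries above it. Write $H(s)=\frac12 s\cdot Js$ for minus the energy of $s\in\{\pm1\}^N$. The Gibbs distribution is $p(s)=e^{\beta H(s)}/Z$, and $F=-\beta^{-1}\ln Z$. For a trial distribution $q$ with entropy $S[q]$ and variational free energy $F[q]$, set
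\begin{equation}
\psi[q]=-\frac{\beta F[q]}{N}=\frac{\beta\E_qH+S[q]}{N}=\frac{\ln Z-D(q\|p)}{N},
\end{equation}
where $D$ is the KL divergence. As in Ref.~\cite{TO}, we measure accuracy by the relative error
\begin{equation}
\mathcal E[q]=\frac{F[q]-F}{|F|}=\frac{D(q\|p)}{\ln Z}.
\end{equation}

A VAN is a distribution $q(s)=\prod_i\frac12[1+s_i\tanh a_i(s)]$ in which $a_i$ depends only on the spins that precede $i$ in some order. It is \emph{shallow} if every $a_i$ is affine, that is, if it has no hidden layer. The experiments of Ref.~\cite{TO} use shallow networks, with a term linear in a prior sample $s'$ added to $a_i$. A pool of $K$ prior samples therefore gives a mixture of $K$ shallow VANs. A VAN has \emph{$L$ rounds} if its order consists of $L$ consecutive blocks and each $a_i$ depends only on earlier blocks. NMF is the case $L=1$.

Throughout, $\beta>0$ and $L$ are fixed as $N\to\infty$, and ``w.h.p.'' means with probability tending to one. In particular, the operator norm satisfies $\|J\|\le3$ w.h.p. Positive constants $c$ and $C$ depend only on $\beta$. Scalar functions act on vectors coordinatewise, and $h(m)$ is the entropy of one spin with mean $m$.

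\subsection{Incremental network with a prior field}

Our prior is a field $x\in\mathbb R^N$ whose histogram approximates a law $\nu$ with finite second moment. The constants of the network come from the diffusion
\begin{equation}
dY_t=\beta^2\tanh Y_t\,dt+\beta\,dB_t,\qquad Y_0\sim\nu .\label{Y}
\end{equation}
Put $\chi(t)=\E\sech^2Y_t$, $v=\chi(0)$, and $\bar h(t)=\E h(\tanh Y_t)$. It\^o's formula gives
\begin{equation}
\bar h'=-\tfrac12\beta^2\chi,\qquad \chi'=-\beta^2\E\sech^4Y_t,\qquad
\chi''=\beta^4\E[6\sech^6Y_t-4\sech^4Y_t].\label{ito}
\end{equation}
Given a schedule $1=w_0>w_1>\dots>w_L=0$, define $t_0=0$ and
\begin{equation}
t_\ell=v-w_\ell\chi(t_{\ell-1}),\qquad \delta_\ell=t_\ell-t_{\ell-1},\qquad \gamma_\ell=\beta w_\ell\chi(t_\ell).\label{par}
\end{equation}
Since $\chi$ is positive and decreasing, induction gives $\delta_\ell>0$.

Each site receives a round $\tau_i\in\{1,\dots,L\}$ with $\Pr(\tau_i>\ell)=w_\ell$, and thresholds $U_i^1,\dots,U_i^L$ uniform on $[-1,1]$. These are drawn independently, once, and then stay fixed as part of the network.

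Start from $x^1=x$, $m^0=m=\tanh x$, and $d^0=0$. In round $\ell$, draw the spins with $\tau_i=\ell$ independently with means $\tanh x_i^\ell$. Set $m_i^\ell=s_i$ if $\tau_i\le\ell$ and $m_i^\ell=\tanh x_i^\ell$ otherwise, and update
\begin{align}
d^\ell&=m^\ell-m^{\ell-1},& z^\ell&=Jd^\ell-\gamma_{\ell-1}d^{\ell-1},\label{rec1}\\
b^\ell&=\operatorname{sgn}(\tanh x^\ell-U^\ell),& x^{\ell+1}&=x^\ell+\beta z^\ell+\beta^2\delta_\ell b^\ell.\label{rec2}
\end{align}
The field $x^\ell$ is a deterministic function of the spins drawn before round $\ell$. We thus obtain an $L$-round VAN, the \emph{incremental network}, with
\begin{equation}
q(s)=\prod_{i=1}^N\frac{1+s_i\tanh x_i^{\tau_i}}{2}.
\end{equation}
Drawing $s$ or evaluating $q(s)$ takes $L-1$ products with $J$, and no sum over prior samples is needed.

We call $\nu$ \emph{admissible} if $(v-t)/\chi(t)$ is nonincreasing on $[0,v]$. At $t=0$ this implies Plefka's condition $\beta^2\E\sech^4Y_0\le1$ \cite{Plefka}, and hence $\beta v\le1$. For admissible $\nu$ we use
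\begin{equation}
w_\ell=\frac{v-\ell\delta}{\chi((\ell-1)\delta)}=\frac{v-(\ell-1)\delta}{\chi((\ell-1)\delta)}\cdot\frac{L-\ell}{L-\ell+1},\qquad\delta=\frac vL.\label{sched}
\end{equation}
The second form shows that $w_\ell$ is strictly decreasing. Equation~(\ref{par}) then gives $t_\ell=\ell\delta$.

\subsection{Priors from annealing and message passing}\label{prior}

Any vector $\zeta\in\mathbb R^N$ can be turned into a prior with histogram $\nu$. We assign the quantiles of $\nu$ at the levels $(i-\frac12)/N$ to the sites in the order of the $\zeta_i$, and call the result the \emph{rearrangement} of $\zeta$. For example, $\zeta$ may be a local field computed from QA or MCMC samples. Those samples need not follow a Gibbs distribution.

We take $\nu$ from the Parisi solution. Let $\mu$ be the Parisi measure, $\mu(u)=\mu([0,u])$, and $u_*$ the top of its support. Define $\Phi$ and $Y^*$ by
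\begin{align}
&\Phi_u+\tfrac12\beta^2(\Phi_{yy}+\mu(u)\Phi_y^2)=0,&&\Phi(1,y)=\ln2\cosh y,\\
&dY^*_u=\beta^2\mu(u)\Phi_y\,du+\beta\,dB_u,&&Y_0^*=0.
\end{align}
Inside expectations, $\Phi$ and its derivatives are evaluated at $(u,Y_u^*)$. Let $\nu_*$ be the law of $Y^*_{u_*}$, and let $e_*=\beta\int_0^{u_*}\E\Phi_{yy}\,du$. We use four known facts.
\begin{enumerate}
\item[(P1)] $N^{-1}\ln Z\to P=\Phi(0,0)-\frac12\beta^2\int_0^1u\mu(u)\,du$ in probability \cite{Talagrand}.
\item[(P2)] For $\beta\le1$, $\mu$ is the point mass at $0$. For $\beta>1$, its support is $[0,u_*]$ with $0<u_*<1$, and it has a bounded density on $[0,u_*)$ \cite{Lopatto}.
\item[(P3)] $\Phi(u,\cdot)$ is even and convex with bounded derivatives, and $d\Phi_y=\beta\Phi_{yy}\,dB$ along $Y^*$. On the support of $\mu$, $\E\Phi_y^2=u$ and $\beta^2\E\Phi_{yy}^2\le1$ \cite{AC}. For $\beta>1$, differentiating the first relation gives equality in the second.
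\item[(P4)] For $\beta>1$ and $\eta>0$, a vector $\zeta$ can be computed in $C(\beta,\eta)N^2$ operations such that, w.h.p., $H(\zeta)/N\ge e_*-\eta$ and the histogram of $\zeta$ is within Wasserstein distance $W_2\le\eta$ of the law of $\Phi_y(u_*,Y^*_{u_*})$. This is Sect.~2 of Ref.~\cite{Montanari} with $g=\beta\Phi_{yy}$, whose hypotheses follow from (P2) and (P3).
\end{enumerate}
As in Ref.~\cite{Montanari}, we count real-number operations and treat quantities that do not depend on $J$ as tabulated in advance.

\section{Results}

\subsection{Free energy of the incremental network}

\begin{theorem}\label{t1}
Let $x$ be a random vector, depending on $J$ in any way, whose histogram converges to $\nu$ in $W_2$ in probability. Then, in probability,
\begin{equation}
\psi[q]-\frac{\beta H(m)}N\to\bar h(0)+\Omega,\qquad
\Omega=\beta^2\sum_{\ell=1}^{L-1}w_\ell\Big[\delta_\ell\chi(t_\ell)-\frac12\int_{t_{\ell-1}}^{t_\ell}\chi\,dt\Big].\label{limit}
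\end{equation}
If $\nu$ is admissible and the schedule is (\ref{sched}), then $\Omega\ge\beta^2v^2/4-5/(4L)$.
\end{theorem}

The sum $\beta H(m)/N+\bar h(0)$ is the NMF value at $m$, and $\beta^2v^2/4$ is the Onsager term. The network therefore turns the TAP free energy into a variational bound, up to $O(1/L)$.

The usual analysis of message passing starts from a vector independent of the matrix, whereas an annealer's output is strongly correlated with $J$. The following lemma removes this dependence.

\begin{lemma}\label{decouple}
Let $\xi$ be a random variable with at most $K$ values, and let $\mathcal I$ be a set of pairs $i<j$ determined by $\xi$. On an enlarged probability space there is a matrix $\tilde J$, equal to $J$ outside $\mathcal I$, with two properties. Given $\xi$ and the entries outside $\mathcal I$, its entries on $\mathcal I$ are independent $\mathcal N(0,1/N)$. Moreover, $\E\sum_{i<j}(J_{ij}-\tilde J_{ij})^2\le 2N^{-1}\ln K$.
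\end{lemma}

\begin{proof}
Consider the law of $J_{\mathcal I}$ given $\xi$ and the other entries. By the chain rule, its expected KL divergence from the Gaussian law is at most the mutual information of $J$ and $\xi$, hence at most $\ln K$. For Gaussian variables of variance $1/N$, Talagrand's inequality states that $W_2^2\le2D/N$ \cite{T2}. Use the optimal coupling conditionally.
\end{proof}

Write $\omega=(\tau,U)$. To average over $\omega$ and the sample together, we may take $s_i=b_i^{\tau_i}$. Indeed, $b_i^{\tau_i}$ has the required conditional law, and $U_i^{\tau_i}$ otherwise affects only fields that are never read.

We use one stability property of the signs. Suppose two runs share their thresholds and $\|x^\ell-\tilde x^\ell\|^2\le\eta^3N$. At most $\eta N$ sites have $|x_i^\ell-\tilde x_i^\ell|>\eta$. At the other sites, the signs can differ only if $|\tanh\tilde x_i^\ell-U_i^\ell|\le\eta$, which has probability at most $\eta$. Thus closeness of the fields on the scale $\sqrt N$ passes to $b^\ell$ and $m^\ell$.

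\begin{lemma}\label{se}
Replace $J$ by a matrix $G$ from the Gaussian orthogonal ensemble, with off-diagonal variance $1/N$. Let $x$ be independent of $G$, with entries in a fixed finite set and histogram converging to $\nu$. Then, in probability,
\begin{align}
\frac{(s-m)\cdot G(s-m)}{2N}&\to\sum_{\ell=1}^{L-1}\delta_\ell\gamma_\ell,\label{en}\\
\frac1N\sum_ih(\tanh x_i^{\tau_i})&\to\sum_{\ell=1}^L(w_{\ell-1}-w_\ell)\bar h(t_{\ell-1}),\label{ent}
\end{align}
and $\|\E_\omega dd^{\mathsf T}\|_F=o(N)$ for $d=d^1,\dots,d^L$ and for $d=s-m$.
\end{lemma}

\begin{proof}
Consider an ideal run, marked by bars, in which $\bar z^\ell=\sqrt{\delta_\ell}\,g^\ell$ for independent standard Gaussian vectors $g^\ell$. Given $x$, its sites are independent. Let $\phi$ be the centered normal density of variance $\beta^2\delta_\ell$. At one site, the update (\ref{rec2}) has transition density
\[
\sum_{b=\pm1}\frac{e^{by}}{2\cosh y}\,\phi(y'-y-\beta^2\delta_\ell b)=e^{-\beta^2\delta_\ell/2}\,\frac{\cosh y'}{\cosh y}\,\phi(y'-y).
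\]
This is the kernel of (\ref{Y}) over time $\delta_\ell$, and it preserves the mean of $\tanh$. Hence a site started from $\nu$ has $\bar x^\ell\sim Y_{t_{\ell-1}}$, and $\bar m^\ell$ is a martingale with
\[
\E[1-(\bar m^\ell)^2]=w_\ell\chi(t_{\ell-1})=v-t_\ell .
\]
It follows that
\begin{equation}
\E\,\bar d^k\bar d^\ell=\delta_\ell\,1_{\{k=\ell\}},\qquad \E\,\bar z^k\bar d^\ell=\delta_k\gamma_k\,1_{\{\ell=k+1\}}.\label{orth}
\end{equation}
In the second identity, $\ell\le k$ gives zero by independence and $\ell\ge k+2$ by the martingale property. For $\ell=k+1$, Gaussian integration by parts gives $w_k\E[\bar z^k\tanh\bar x^{k+1}]=w_k\beta\delta_k\chi(t_k)$.

Write $a\approx a'$ if $\|a-a'\|/\sqrt N\to0$ in probability. We couple the true and ideal runs by Gaussian conditioning \cite{Bolthausen}. Let $\Pi$ project onto the span of $d^1,\dots,d^{\ell-1}$, and put $\Pi^\perp=1-\Pi$. Given $x$, $\omega$, and the earlier products $Gd^k$, the block $\Pi^\perp G\Pi^\perp$ retains its unconditioned law. Therefore
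\begin{equation}
Gd^\ell\approx G\Pi d^\ell+\Pi G\Pi^\perp d^\ell+N^{-1/2}\|\Pi^\perp d^\ell\|\,g^\ell,\label{cond}
\end{equation}
with $g^\ell$ standard Gaussian and independent of $x$, $\omega$, and the earlier steps.

Suppose $z^k\approx\bar z^k$ for $k<\ell$. By stability, $x^k\approx\bar x^k$ and $d^k\approx\bar d^k$ for $k\le\ell$. The law of large numbers and (\ref{orth}) give $\Pi d^\ell\approx0$ and $\|d^\ell\|^2/N\to\delta_\ell$. For $k<\ell$ they also give
\[
N^{-1}d^k\cdot Gd^\ell=N^{-1}(z^k+\gamma_{k-1}d^{k-1})\cdot d^\ell\to\delta_k\gamma_k1_{\{\ell=k+1\}}.
\]
Thus $\Pi Gd^\ell\approx\gamma_{\ell-1}d^{\ell-1}$, and (\ref{cond}) yields $z^\ell\approx\bar z^\ell$. This completes the induction. Equation~(\ref{ent}) follows, and so does (\ref{en}) because $s-m=\sum_\ell d^\ell$.

Finally, continue the induction with a second run, using the same $G$ and $x$ and an independent $\omega'$. Given $x$, its ideal increments are centered and independent of the first ideal run. All normalized inner products between these increments and the variables of the first run therefore tend to zero. The extra directions in $\Pi$ contribute nothing, the induction is unchanged, and $d\cdot d'/N\to0$. Since $d$ has bounded entries, $\E\|\E_\omega dd^{\mathsf T}\|_F^2=\E(d\cdot d')^2=o(N^2)$.
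\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Round $x$ to $\tilde x$ by a step function with $K$ values, whose jumps avoid the atoms of $\nu$ and whose mean squared error under $\nu$ is below $\eta^2$. Let $\tilde\nu$ be the image of $\nu$. Apply Lemma~\ref{decouple} to all pairs with $\xi=\tilde x$, and add an independent diagonal. This gives a matrix $G$ as in Lemma~\ref{se}, independent of $\tilde x$, with
\[
\E\|J-G\|_F^2\le4\ln K+2 .
\]
Take $\omega$ independent of all these variables. Run a second network, marked by tildes, on $(G,\tilde x,\tilde\nu)$ with the same schedule and the same $\omega$. Its constants (\ref{par}) converge to the original ones as $\eta\to0$. By Lemma~\ref{se},
\[
\E_\omega\|(J-G)\tilde d^\ell\|^2\le\|J-G\|_F^2\,\|\E_\omega\tilde d^\ell\tilde d^{\ell\mathsf T}\|_F=o(N)
\]
in probability. Now use
\[
Jd^\ell-G\tilde d^\ell=J(d^\ell-\tilde d^\ell)+(J-G)\tilde d^\ell,
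\]
the bound $\|J\|\le3$, and stability. By induction on $\ell$, all differences between the two runs, divided by $\sqrt N$, tend to zero in probability as $N\to\infty$ and then $\eta\to0$. Hence (\ref{en}) and (\ref{ent}) hold for the original network, with $J$ in place of $G$.

We also have
\[
\E_\omega[Jm\cdot(\tilde s-\tilde m)]^2\le\|Jm\|^2\,\|\E_\omega(\tilde s-\tilde m)(\tilde s-\tilde m)^{\mathsf T}\|_F=o(N^2),
\]
so $Jm\cdot(s-m)/N\to0$. Expand $H(s)=H(m)+Jm\cdot(s-m)+H(s-m)$, and sum (\ref{ent}) by parts using (\ref{ito}). This gives
\begin{equation}
\frac1N\Big[\beta H(s)-\beta H(m)+\sum_ih(\tanh x_i^{\tau_i})\Big]\to\bar h(0)+\Omega .\label{single}
\end{equation}
The left side is bounded when $\|J\|\le3$. Its average over $s\sim q$ is $\psi[q]-\beta H(m)/N$, by the chain rule for entropy. This proves (\ref{limit}).

For the schedule (\ref{sched}), monotonicity gives
\[
w_\ell\chi(t_\ell)\ge w_{\ell+1}\chi(t_\ell)=(L-\ell-1)\delta,\qquad
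w_\ell\int_{t_{\ell-1}}^{t_\ell}\chi\,dt\le(L-\ell)\delta^2.
\]
Therefore
\[
\Omega\ge\beta^2\delta^2\Big[\frac{(L-1)(L-2)}2-\frac{L(L-1)}4\Big]\ge\frac{\beta^2v^2}4\Big(1-\frac5L\Big),
\]
and $\beta v\le1$ finishes the proof.
\end{proof}

The difference between $-\ln q(s)$ and the entropy sum in (\ref{single}) is a sum of $N$ martingale increments, each of variance at most $\sup_yy^2\sech^2y\le1$. A single sample therefore estimates $\psi[q]$ up to $o(1)$, through $[\beta H(s)-\ln q(s)]/N$.

\subsection{Accuracy at every temperature}

\begin{theorem}\label{t2}
For every $\beta>0$, the law $\nu_*$ is admissible. If $x$ is the rearrangement to $\nu_*$ of any vector, then the incremental network with schedule (\ref{sched}) satisfies
\begin{equation}
\frac{D(q\|p)}N\le\frac5{4L}+\beta\Big(e_*-\frac{H(m)}N\Big)+o(1)\label{gap}
\end{equation}
in probability. Moreover, a prior can be computed classically in $C(\beta,L)N^2$ operations such that $\mathcal E[q]\le2/L$ w.h.p.
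\end{theorem}

\begin{proof}
\emph{Admissibility.} On $[u_*,1]$ we have $\Phi=\ln2\cosh y+\frac12\beta^2(1-u)$. Thus $Y_t=Y^*_{u_*+t}$ solves (\ref{Y}), and (P3) gives $v=1-u_*$ and $\chi'(0)\ge-1$.

For $u>u_*$, the density of $Y_u^*$ is $f(y)\cosh y$ with $f$ even and log-concave. This is shown in Ref.~\cite{Lopatto}; a short derivation is as follows. For $W=\beta B$, It\^o's formula gives $d\Phi(u,W_u)=\Phi_y\,dW-\frac12\beta^2\mu\Phi_y^2\,du$. The Girsanov density of $Y^*$ relative to $W$ on $[0,u]$ is therefore
\[
\exp\int_0^u\mu(r)\,d\Phi(r,W_r)=\exp\Big[\Phi(u,W_u)-\int\Phi(r,W_r)\,\mu(dr)\Big].
\]
Given $W_u=y$, write $W_r$ as $ry/u$ plus a Brownian bridge. Since $\Phi(r,\cdot)$ is even and convex, Pr\'ekopa's theorem shows that integrating out the bridge leaves $e^{\Phi(u,y)}$ times an even log-concave function.

In particular, $f$ decreases in $|y|$. Since $(\sech^3y\tanh y)'=4\sech^5y-3\sech^3y$, integration by parts gives
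\[
\int(4\sech^5y-3\sech^3y)f\,dy\ge0 .
\]
By (\ref{ito}), $\chi''=\beta^4\int(6\sech^5y-4\sech^3y)f\,dy\ge0$. The function $\chi+(v-t)\chi'$ equals $v(1+\chi'(0))\ge0$ at $t=0$ and has derivative $(v-t)\chi''\ge0$. It is thus nonnegative on $[0,v]$, which is the admissibility condition.

\emph{Value.} The next identity is the TAP representation of the Parisi formula (cf.\ Refs.~\cite{CP,Montanari}). Put $I=\int_0^{u_*}u\mu(u)\,du$. By (P2), (P3), and It\^o's formula, at $u=u_*$ we have
\[
\E\Phi=\Phi(0,0)+\tfrac12\beta^2I,\qquad \E[Y^*\Phi_y]=\beta^2I+\beta e_* .
\]
Since $h(\tanh y)=\ln2\cosh y-y\tanh y$,
\[
\beta e_*+\bar h(0)+\tfrac14\beta^2v^2=\Phi(0,0)-\tfrac12\beta^2I-\tfrac14\beta^2(1-u_*^2)=P.
\]
Theorem~\ref{t1} and (P1) now give (\ref{gap}).

\emph{Prior.} For $\beta\le1$, take $x=0$; then $e_*=H(m)=0$. For $\beta>1$, rearrange the vector $\zeta$ of (P4). Monotone matching is the optimal coupling on the line, so $\|m-\zeta\|/\sqrt N\le\eta+o(1)$. As $\|J\|\le3$, we get $H(m)/N\ge e_*-C\eta$ w.h.p. Choose $\eta$ so that $\beta C\eta\le1/(10L)$. Then $D(q\|p)/N\le1.35/L+o(1)$. Finally, $\ln Z\ge N\ln2$ by Jensen's inequality, and $1.35/\ln2<2$.
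\end{proof}

Equation~(\ref{gap}) identifies what an annealer has to deliver. Its output enters the bound only through the energy $H(m)$, so it can be used purely as an optimizer, with no effective temperature to calibrate.

\subsection{Comparison with networks without hidden layers}

\begin{theorem}\label{t3}
For every $\beta>0$ there is $c>0$ such that, w.h.p., every mixture $q$ of $K$ shallow VANs satisfies
\[
D(q\|p)\ge cN-\ln K .
\]
This holds simultaneously for all $K$, all orders of the spins, and all weights and biases.
\end{theorem}

By (P1), the relative errors of NMF, the shallow VAN, and the shallow QA VAN and MCMC VAN with $e^{o(N)}$ prior samples all stay above a positive constant. Theorem~\ref{t2} beats each of them by an arbitrarily large factor as $L$ grows.

The proof uses a consequence of the Hubbard--Stratonovich decomposition (cf.\ Ref.~\cite{BB}). A \emph{subcube} is a set of configurations in which some spins are fixed and the others are free.

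\begin{lemma}\label{cube}
There is $\kappa=\kappa(\beta)>0$ with the following property. If $\|J\|\le3$ and $N$ is large, then $p$ is a mixture of uniform laws on subcubes, in which the subcubes with fewer than $\kappa N$ free spins have total weight at most $e^{-\kappa N}$. In particular, $\max_sp(s)\le e^{-\kappa N/2}$.
\end{lemma}

\begin{proof}
Let $\Sigma=\beta(J+3)\succeq0$ and $y=\Sigma s+\Sigma^{1/2}g$, with $s\sim p$ and $g$ standard Gaussian. Given $y$, the spins are independent with means $\tanh y_i$. Except with probability $e^{-N/2}$, we have $\|y\|\le C\sqrt N$, and then half of the $|y_i|$ are at most $2C$. A spin of mean $\tanh y_i$ can be generated by leaving it free with probability $1-|\tanh y_i|$ and otherwise fixing it to $\operatorname{sgn}y_i$. Chernoff's bound gives the first claim. It implies $p(s)\le2^{-\kappa N}+e^{-\kappa N}$, which gives the second.
\end{proof}

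\begin{proof}[Proof of Theorem~\ref{t3}]
The entropy of a mixture exceeds the mean entropy of its components by at most $\ln K$. It therefore suffices to treat $K=1$. The idea is that second differences annihilate the affine fields $a_i$, whatever their weights, but not the true conditional fields.

Put $\lambda=\ln(1/\alpha)$, $n=\lfloor\alpha N\rfloor$, and $k=\lfloor\alpha^{3/2}N\rfloor$, where $\alpha$ is sufficiently small in terms of $\beta$. The constants $C$ do not depend on $\alpha$, and $c$ is chosen last.

\emph{Step 1: typical couplings.} W.h.p., every set $Q$ of $k$ or $n+k$ sites satisfies
\begin{equation}
\|J_{QQ}\|^2\le C\lambda|Q|/N,\qquad p\big(\|J_{QQ^c}s_{Q^c}\|^2>C\lambda|Q|\big)\le e^{-k}.\label{typ}
\end{equation}
There are at most $e^{2\lambda|Q|}$ sets of each size, so it suffices that each bound fail with probability $O(e^{-3\lambda|Q|})$. For the first, this is the Gaussian tail bound for the operator norm.

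For the second, put $g=J_{QQ^c}s_{Q^c}$, and let $H_Q$ and $Z_Q$ refer to the isolated system on $Q$. Jensen's inequality gives $Z\ge2^{|Q|}Z_{Q^c}$. Hence $\E_pe^{\|g\|^2/4}$ is at most the average of
\[
\exp\big[\|g\|^2/4+\beta g\cdot s_Q+\beta H_Q(s_Q)\big],
\]
where $s_Q$ is uniform and $s_{Q^c}$ follows the Gibbs law of the isolated system on $Q^c$. That law is independent of the couplings touching $Q$. Integrating over these couplings gives at most $e^{C|Q|}$, and two uses of Markov's inequality give the claim.

\emph{Step 2: the true conditional fields.} Assume $\|J\|\le3$ and (\ref{typ}), and suppose a shallow VAN has $D(q\|p)\le cN$. Let $T$ be its last $n$ sites, $B$ the $k$ sites before them, and $A$ the rest. Define
\[
y=\beta J_{\cdot A}s_A,\qquad\theta=y_B+\beta J_{BT}\tanh y_T,
\]
and let $\pi$ be the product law on $B$ with means $\tanh\theta$. The conditional law $p_B=p(s_B|s_A)$ is proportional to $\pi(s_B)e^{R(s_B)}$, where for $u\in[-1,1]^B$
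\[
R(u)=\frac\beta2u\cdot(J_{BB}+\|J_{BB}\|)u+\ln\sum_{s_T}e^{\beta H_T(s_T)+(y_T+\beta J_{TB}u)\cdot s_T}-\beta u\cdot J_{BT}\tanh y_T .
\]
This function is convex. Let $\langle\cdot\rangle$ be the average defined by the sum over $s_T$. Conditioning each spin on the others gives $\langle s_T\rangle=\langle\tanh(y_T+\beta J_{TB}u+\beta J_{TT}s_T)\rangle$. By (\ref{typ}), $\|\langle s_T\rangle-\tanh y_T\|^2\le C\lambda\alpha n$. Consequently,
\[
\|\nabla R\|^2\le C\lambda\alpha^{3/2}k+C\lambda^2\alpha^2n\le\Lambda,\qquad\Lambda=C\lambda^2\alpha^{3/2}k .
\]
For a convex $\sqrt\Lambda$-Lipschitz function of independent variables in $[-1,1]$, one has $\ln\E e^{t(R-\E R)}\le2t^2\Lambda$ for $t\ge0$ (Theorem~6.10 of Ref.~\cite{BLM} and its proof). Apply Jensen's inequality and then the Gibbs variational inequality with $t=2$. For any law $\rho$ on $B$,
\[
D(\rho\|\pi)-D(\rho\|p_B)\le\E_\rho R-\E_\pi R\le\tfrac12D(\rho\|\pi)+4\Lambda .
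\]
Take $\rho=q(s_B|s_A)$. The chain rule and Pinsker's inequality give
\begin{equation}
\E_q\sum_{i\in B}(\tanh a_i-\tanh\theta_i)^2\le4cN+16\Lambda\le17\Lambda .\label{close}
\end{equation}

\emph{Step 3: many flat rectangles.} The sum in (\ref{close}) is at most $34\Lambda$ on a set of $q$-probability at least $1/2$. By data processing, this set has $p$-probability at least $e^{-2cN}/4$. Remove from it the exceptional configurations in (\ref{typ}) for $Q=B$ and $Q=B\cup T$. The remaining set $\mathcal G$ has $p(\mathcal G)\ge2e^{-3cN}$. By Lemma~\ref{cube}, $\mathcal G$ has density at least $e^{-3cN}$ in some subcube with at least $\kappa N$ free spins. By averaging, we can fix further spins and keep this density. We may thus assume that the free spins form two disjoint sets $I_1,I_2\subset A$, each of size $f=\lfloor\kappa N/4\rfloor$.

On $\mathcal G$ we have $\|y_T\|^2\le C\lambda n$. We also have $\|\theta\|^2\le C\lambda k$, because
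\[
\theta=\beta J_{BB^c}s_{B^c}+\beta J_{BT}(\tanh y_T-s_T).
\]
Take $M=C\sqrt\lambda$ with $C$ large, so that $e^M=\alpha^{-o(1)}$ as $\alpha\to0$. At least $7/8$ of the sites $j\in T$ have $|y_j|\le M$. At least $7/8$ of the sites $i\in B$ have both $|\theta_i|\le M$ and $|\tanh a_i-\tanh\theta_i|\le C\lambda\alpha^{3/4}$. For these sites,
\[
|a_i-\theta_i|\le Ce^{2M}\lambda\alpha^{3/4}\le\alpha^{0.7}/4 .
\]

A \emph{rectangle} consists of $\sigma_1,\sigma_1'\in\{\pm1\}^{I_1}$ and $\sigma_2,\sigma_2'\in\{\pm1\}^{I_2}$. For a function $\varphi$ on the subcube, put
\[
\Box\varphi=\varphi(\sigma_1,\sigma_2)-\varphi(\sigma_1',\sigma_2)-\varphi(\sigma_1,\sigma_2')+\varphi(\sigma_1',\sigma_2'),
\]
and let $V=\Box\tanh y_T$. Call the rectangle \emph{flat} if
\begin{enumerate}
\item[(i)] at least $n/2$ sites $j\in T$ have $|y_j|\le M$ at all four corners, and
\item[(ii)] at least $k/2$ sites $i\in B$ have $\beta|(J_{BT}V)_i|\le\alpha^{0.7}$.
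\end{enumerate}
Since $\Box a_i=0$ and $\Box\theta=\beta J_{BT}V$, every rectangle with all corners in $\mathcal G$ is flat. Two applications of the Cauchy--Schwarz inequality show that the fraction of flat rectangles is at least $e^{-12cN}$. Flatness does not refer to the weights of the network.

\emph{Step 4: few flat rectangles.} There are at most $8^N$ choices of $B$, $T$, $I_1$, $I_2$, and the fixed spins. Fix one, independently of $J$, and fix an integer $r\ge5\alpha^{-3/2}$. Call an $r$-tuple of rectangles \emph{generic} if the Gram matrix of its $4r$ vectors, padded with zeros, has smallest eigenvalue at least $f/2$. By Hoeffding's bound on pairwise overlaps, the fraction of nongeneric tuples is at most $e^{-c_rN}$ for some $c_r>0$. We claim that, for each generic tuple,
\begin{equation}
\Pr\nolimits_J(\text{all $r$ rectangles are flat})\le(2e^{-k})^r.\label{flat}
\end{equation}

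First reveal the couplings between $T$ and the fixed spins of $A$. Then treat the rectangles in turn. For each, reveal the products of $J_{TA}$ with its four vectors, which determine $V$, and then reveal $J_{BT}V$. Given the earlier rectangles, the sites $j\in T$ are independent. By genericity, the values $(y',y'',y''')$ of $y_j$ at the first three corners have a Gaussian conditional density bounded by $C$. With $u=y''-y'$,
\[
V_j=\tanh y'-\tanh y''+\frac{2\sinh u}{\cosh(2y'''+u)+\cosh u}.
\]

Let $\eta=\alpha^{0.1}$ and $V_0\in\mathbb R$. Consider the event that $|V_j-V_0|\le\eta$ and $|y_j|\le M$ at all four corners. Its part with $|u|<\eta^{1/3}$ has volume at most $8M^2\eta^{1/3}$. On the rest, fix $y'$ and $y''$. The denominator is at most $2e^{2M}$, so $\cosh(2y'''+u)$ is confined to an interval of length $4e^{4M}\eta^{2/3}$. Since $\cosh t-\cosh t'\ge(t-t')^2/2$ for $t\ge t'\ge0$, the variable $y'''$ is confined to a set of measure $3e^{2M}\eta^{1/3}$. The event therefore has conditional probability at most
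\[
p_0=CM^2e^{2M}\eta^{1/3},
\]
which tends to zero with $\alpha$.

Suppose (i) holds and $V$ lies within $\eta\sqrt n/4$ of the span of the earlier vectors $V$. The ball of radius $4\sqrt n$ in that span has an $(\eta\sqrt n/4)$-net whose size is bounded independently of $N$. Some net point is within $\eta\sqrt n/2$ of $V$, so at most $n/4$ of its coordinates differ from those of $V$ by more than $\eta$. The event above then occurs at $n/4$ sites or more. This has conditional probability $O(2^np_0^{n/4})\le e^{-k}$.

If instead $V$ is farther from that span, the entries of $J_{BT}V$ are conditionally independent Gaussians with standard deviation at least $\alpha^{0.6}/5$. Then (ii) has conditional probability at most $2^k(C\alpha^{0.1})^{k/2}\le e^{-k}$. Multiplying over the rectangles proves (\ref{flat}).

By (\ref{flat}), the expected fraction of tuples that are generic and entirely flat is at most $e^{-4N}$. By Markov's inequality and a union bound, w.h.p.\ this fraction is below $e^{-N}$ for all $8^N$ choices. Step~3 then gives
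\[
e^{-12crN}\le e^{-N}+e^{-c_rN},
\]
which is false for large $N$ if $12cr<\min(1,c_r)$.
\end{proof}

\subsection{Dependence on the number of rounds}

\begin{theorem}\label{t4}
For every $\beta>0$ there is $c>0$ such that, for each fixed $L$, w.h.p.\ every $L$-round VAN satisfies $\mathcal E[q]\ge c/L$. The blocks may depend on $J$, and the fields $a_i$ may be arbitrary functions of $J$ and the earlier blocks.
\end{theorem}

\begin{proof}
Let $\pi_m$ be the product law on a set $B$ with means $m$. Put $v_i=1-m_i^2$ and $V=\sum_{i\in B}v_i$. We first show that, uniformly over disjoint sets $A$ and $B$, configurations $s_A$, and means $m$,
\begin{equation}
D\big(\pi_m\|p(\cdot|s_A)\big)\ge c_1V^2/N-o(N)\label{block}
\end{equation}
in probability, for some $c_1=c_1(\beta)>0$.

When $\|J\|\le3$, the function $\ln p(s_B|s_A)$ is $C\sqrt N$-Lipschitz in $s_B$. Rounding the $m_i$ to multiples of $1/N$ thus changes both sides by $O(\sqrt N)$, so we restrict $m$ to this grid. Let $\xi=(A,B,s_A,m)$ minimize $D-c_1V^2/N$. It takes $e^{O(N\ln N)}$ values. The minimum is nonpositive, as $B=\emptyset$ is allowed. By Markov's inequality, it suffices to show that its expectation is at least $-o(N)$.

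Split $B$ into $B_1$ and $B_2$ so that the corresponding sums $V_1$ and $V_2$ differ by at most $1$. Lemma~\ref{decouple}, applied to the block $\Gamma=J_{B_2B_1}$, gives $\tilde\Gamma$ with $\E\|\Gamma-\tilde\Gamma\|_F^2=O(\ln N)$. Define a law $\rho$ on $B$ as follows. Draw $s_{B_1}$ from $\pi_m$, and put $o=s_{B_1}-m_{B_1}$ and $g=\tilde\Gamma o$. Then draw the spins $j\in B_2$ independently with means $m_j+d_j$, where
\[
d_j=\epsilon v_j\tanh g_j,\qquad\epsilon=\tfrac12\min(\beta,1).
\]
These means lie in $[-1,1]$. Write
\[
\ln p(s_B|s_A)=\beta s_{B_2}\cdot\Gamma s_{B_1}+W(s_B)+\text{const},
\]
where $W$ does not involve $\Gamma$. Since $D(\rho\|p(\cdot|s_A))\ge0$, the left side of (\ref{block}) is at least
\begin{equation}
S[\rho]-S[\pi_m]+\beta\,\E_o[d\cdot\Gamma s_{B_1}]+(\E_\rho W-\E_{\pi_m}W).\label{three}
\end{equation}

Given $\xi$ and the couplings outside $\Gamma$, the rows of $\tilde\Gamma$ are independent and symmetric. The average of $\rho$ over $\tilde\Gamma$ is therefore $\pi_m$, and the last term of (\ref{three}) has expectation zero.

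Bounding the KL divergence by the $\chi^2$ divergence gives $h(m_j+d_j)\ge h(m_j)+h'(m_j)d_j-d_j^2/v_j$ when $v_j>0$. The linear term has expectation zero, and sites with $v_j=0$ contribute nothing.

For the energy term, write
\[
\E_o[d\cdot\Gamma s_{B_1}]=\E_o[d\cdot g]+\E_o[d\cdot(\Gamma-\tilde\Gamma)o]+(\E_od)\cdot\Gamma m_{B_1}.
\]
The second term is at most $\sqrt N\|\Gamma-\tilde\Gamma\|_F$ in absolute value. Lindeberg replacement of $o$ by a Gaussian vector gives $|\E_o\tanh g_j|\le C\sum_i|\tilde\Gamma_{ji}|^3$. Hence $\E\|\E_od\|^2=O(1)$, and the third term has expectation $O(\sqrt N)$.

Since $g_j\tanh g_j\ge\tanh^2g_j$, the expectation of (\ref{three}) is at least
\[
(\beta\epsilon-\epsilon^2)\,\E\sum_{j\in B_2}v_j\tanh^2g_j-O(\sqrt{N\ln N}).
\]
Given $\xi$ and $o$, each $g_j$ is centered Gaussian with variance $\|o\|^2/N\le4$. Thus $\E[\tanh^2g_j\,|\,\xi]\ge c'V_1/N$ for an absolute constant $c'>0$. As $4V_1V_2\ge V^2-1$, this proves (\ref{block}) with $c_1=c'(\beta\epsilon-\epsilon^2)/4$.

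Now let $q$ have $L$ rounds, and let $\bar V=\E_q\sum_i\sech^2a_i$. Apply (\ref{block}) to each block. The chain rule and the Cauchy--Schwarz inequality give
\[
D(q\|p)\ge\frac{c_1\bar V^2}{LN}-o(N).
\]
On the other hand, $h(m)\le\sqrt{1-m^2}$ implies $S[q]\le\sqrt{N\bar V}$, so Lemma~\ref{cube} gives
\[
D(q\|p)\ge\kappa N/2-\sqrt{N\bar V}.
\]
Use the first bound if $\bar V\ge\kappa^2N/16$, and the second otherwise. Dividing by $\ln Z$ and using (P1) completes the proof.
\end{proof}

\section{Conclusion}

For the SK model, the numerical advantage of a VAN with a prior can be strengthened to asymptotic exactness. At every temperature, the smallest relative error attainable in $L$ rounds lies between $c(\beta)/L$ and $2/L$ as $N\to\infty$. The upper bound is attained by an explicit network with exact probabilities and quadratic cost. A prior of any origin enters the guarantee only through its histogram and its energy, and a classical prior suffices. Networks without hidden layers retain a nonzero error with any subexponential number of prior samples.

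These statements are asymptotic. They do not predict the errors at $N=30$, and the constants in the lower bounds are far from sharp. Theorem~\ref{t3} does not cover hidden layers, or priors with extensive entropy, for which evaluating $q(s)$ is itself a difficult summation. The divergence in Theorem~\ref{t2} is small per spin, which does not imply closeness in total variation. Finite-size tests of the incremental network, with priors from annealing hardware, are a natural next step.

\end{document}
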